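\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rH}{\mathrm H}
\newcommand{\bdeg}{\beta\text{-}\!\deg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the Betti degree conjecture]{On the Betti degree conjecture.\\ Quadrics and small matrix factorizations}
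\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Betti degree conjecture of Avramov and Buchweitz holds in complexity $d$ if and only if $d\le 3$, whatever the characteristic. We also construct matrix factorizations of size $O(1.78^n)$ for all power series of large order in $n$ variables. These give counterexamples to the conjecture over every Artinian complete intersection of codimension at least six whose relations have order at least four.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a local complete intersection with residue field $\kk$, and let $M$ be a finitely generated $R$-module of infinite projective dimension. By results of Gulliksen and Avramov, see \cite{gulliksen} and \cite[Theorem 9.2.1]{avramov}, the even and the odd Betti numbers of $M$ are eventually given by two polynomials with the same leading term:
\begin{equation}\label{growth}
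\beta_i(M)=\frac{b}{2^{d-1}(d-1)!}\,i^{d-1}+\text{lower order terms}.
\end{equation}
The positive integers $d$ and $b$ are the \textit{complexity} of $M$ and its \textit{Betti degree} $\bdeg(M)$. For instance, if $R$ is Artinian of codimension $c$, then $\kk$ has complexity $c$ and Betti degree $2^{c-1}$. The \textit{Betti degree conjecture} of Avramov and Buchweitz \cite[Conjecture 7.5]{avramov-buchweitz} asserts that every module of complexity $d$ satisfies:
\begin{equation}\label{conjecture}
\bdeg(M)\ge 2^{d-1}.
\end{equation}

This is an asymptotic counterpart of the total rank conjecture for finite free resolutions, for which we refer to \cite{walker}. Iyengar and Walker \cite{iyengar-walker} disproved \eqref{conjecture} for $d\ge 8$ and $\cha(\kk)\ne 2$, together with the extension of the total rank conjecture to finite free complexes. Both restrictions come from their use of the Lefschetz property of a symplectic form in an exterior algebra. For finite free complexes the restriction on the characteristic is necessary: VandeBogert \cite{vandebogert} has recently proved the expected bound over regular local rings of characteristic two. To our knowledge, \eqref{conjecture} has remained undecided in characteristic two, and for $4\le d\le 7$ in every characteristic.

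\medskip

Our first goal is to decide all these cases, see \S \ref{section:threshold}.

\begin{MainTheorem}\label{main:threshold}
Let $\kk$ be any field. The inequality \eqref{conjecture} holds for all modules of complexity $d$ over all complete intersections with residue field $\kk$ if and only if $d\le 3$. More precisely:
\begin{enumerate}[label=\roman*)]
\item\label{lower} a module of complexity $2$ has Betti degree at least $2$, and a module of complexity at least $3$ has Betti degree at least $4$;
\item\label{upper} for every $d\ge 2$ there is a graded module of complexity $d$ and Betti degree $2^{\lceil d/2\rceil}$ over a standard graded Artinian complete intersection $\kk$-algebra.
\end{enumerate}
\end{MainTheorem}

So the least Betti degrees in complexity $1,2,3,4$ are $1,2,4,4$. The examples live on rings with exactly one quadratic relation. As in \cite{iyengar-walker}, they come from a single class in $\Ext_R^*(\kk,\kk)$. The gain is due to the fact that our class is, up to a cohomology operator, an idempotent of a Clifford algebra.

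In \S \ref{section:generic} we explain these examples by means of matrix factorizations. Assume that $R=Q/(f_1,\ldots,f_c)$ is Artinian, where $(Q,\fn)$ is a regular local ring of dimension $c$ and $f_1,\ldots,f_c\in\fn^2$. Set:
\begin{equation}\label{generic}
\cO=Q[t_2,\ldots,t_c]_{\fn Q[t_2,\ldots,t_c]},\qquad w=f_1+t_2f_2+\cdots+t_cf_c.
\end{equation}
The idea of passing from $R$ to this \textit{generic hypersurface} comes from Orlov \cite{orlov} and Burke--Walker \cite{burke-walker}. The first item below is a numerical form of their correspondence, of which we give a direct proof.

\begin{MainTheorem}\label{main:generic}
In this situation:
\begin{enumerate}[label=\roman*)]
\item\label{algebraic} the Betti degrees of the $R$-modules of complexity $c$ are precisely the sizes of the non-zero reduced matrix factorizations of $w$ over $\cO$;
\item\label{formal} if $w$ has a reduced matrix factorization of size $N>0$ over the completion $\widehat\cO$, then some $R$-module of complexity $c$ has Betti degree $2N$.
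\end{enumerate}
\end{MainTheorem}

This leads us to ask how small a matrix factorization of a power series of large order can be. In $n$ variables, the Koszul complex gives one of size $2^{n-1}$, and the ranks of the best tensor powers of the complexes of \cite{iyengar-walker} grow roughly like $1.96^n$. In \S \ref{section:cubics} we lower the base to $1.77$, or $1.78$ in characteristic two, by adding an alternating cubic form to the Koszul differential. Put:
\[
\gamma=\frac{27}{64}\quad\text{if $\cha(\kk)\ne 2$},\qquad\qquad \gamma=\frac{7}{16}\quad\text{if $\cha(\kk)=2$}.
\]

\begin{MainTheorem}\label{main:factorizations}
Let $(A,\fn)$ be a complete regular local ring of dimension $n$ with residue field $\kk$, and let $a$ be an integer with $1\le a\le n/7$. Then every non-zero $f\in\fn^{3a+1}$ has a reduced matrix factorization of size $2^{n-1}\gamma^a$.
\end{MainTheorem}

If the order of $f$ exceeds $3n/7$ we may take $a=\lfloor n/7\rfloor$. The size is then $O(54^{n/7})$, or $O(56^{n/7})$ in characteristic two. A variant of the construction shows that no quadratic relation is needed for \eqref{conjecture} to fail.

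\begin{MainTheorem}\label{main:all}
Let $a\ge 1$ and $c\ge 7a-1$. Let $R=Q/(f_1,\ldots,f_c)$ be an Artinian complete intersection with $f_1,\ldots,f_c\in\fn^{3a+1}$. Then some $R$-module has complexity $c$ and Betti degree $2^c\gamma^a$, which is less than $2^{c-1}$.
\end{MainTheorem}

For example, over the group algebra of $(\ZZ/4)^6$ in characteristic two there is a module of complexity $6$ and Betti degree $28$.

We do not determine the least Betti degree in complexity $d\ge 5$. Theorem \ref{main:generic} ties this question to the conjecture of Buchweitz, Greuel and Schreyer \cite{bgs} on the size of matrix factorizations, which we neither prove nor disprove, see Remark \ref{remark:bgs}.

\bigskip

\noindent\textbf{Notation.} Rings are commutative and Noetherian, except for Ext algebras, endomorphism algebras and exterior algebras. Modules are finitely generated. We write $\Omega^iM$ for the $i$-th syzygy of $M$ in a minimal free resolution. If $H$ is a graded module of rank $\rho$ over $\kk[\chi_1,\ldots,\chi_c]$, with $\deg(\chi_j)=2$, then for $i\gg 0$ we have:
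\begin{equation}\label{hilbert}
\dim H^i+\dim H^{i+1}=\frac{\rho}{2^{c-1}(c-1)!}\,i^{c-1}+\text{lower order terms}.
\end{equation}

Let $(A,\fn)$ be a regular local ring and let $f\in\fn$. A \textit{matrix factorization} of $f$ is a $\ZZ/2$-graded free $A$-module $X=X_0\oplus X_1$, with $X_0$ and $X_1$ of the same rank, together with an odd endomorphism $D$ such that $D^2=f$. This common rank is the \textit{size} of $X$. We call $X$ \textit{reduced} if $D(X)\subset\fn X$. The reduction $\overline X=X/\fn X$ is a $\ZZ/2$-graded complex, and we put:
\[
s(X)=\tfrac12\dim\rH(\overline X).
\]
For $f\ne 0$, the factorization $X$ is the direct sum of a contractible factorization and of a reduced one, whose size is $s(X)$. We refer to \cite{eisenbud} for this and for the correspondence with maximal Cohen--Macaulay modules over $A/(f)$. The tensor product of factorizations $X$ of $f$ and $Y$ of $g$ is a factorization of $f+g$, and $\rH(\overline{X\otimes Y})\simeq\rH(\overline X)\otimes\rH(\overline Y)$.

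\section{The range of validity of the conjecture}\label{section:threshold}

This section contains the proof of Theorem \ref{main:threshold}. We prove the lower bounds in \S \ref{section:lower} and construct the examples in \S \ref{section:quadric}. The field $\kk$ is arbitrary.

\subsection{Lower bounds}\label{section:lower}

Let $M$ have complexity $d\ge 1$ and Betti degree $b$ over a complete intersection $R$. Completion and extension of the residue field do not change Betti numbers. So we may assume that $\kk$ is infinite and that $R=Q/(f_1,\ldots,f_c)$, with $Q$ regular and $f_1,\ldots,f_c$ a regular sequence. We start with a standard reduction, compare \cite[\S 3]{eisenbud} and \cite[\S 7]{avramov-buchweitz}.

\begin{Lemma}\label{reduction}
There is a local complete intersection $S$ such that $R$ is the quotient of $S$ by a regular sequence of length $d-1$ and $\beta_i^S(M)=b$ for all $i\gg 0$.
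\end{Lemma}

\begin{proof}
For $d=1$ we take $S=R$, so assume $d\ge 2$. By \cite{gulliksen}, $\Ext^*_R(M,\kk)$ is finitely generated over the ring $\kk[\chi_1,\ldots,\chi_c]$ of cohomology operators. Hence a general linear form $\chi$ acts injectively on it in large degrees. After a linear change of the $f_j$, the form $\chi$ is the operator of the presentation $R=R'/(f_c)$, where $R'=Q/(f_1,\ldots,f_{c-1})$. Consider the change of rings sequence:
\[
\Ext_R^{i-2}(M,\kk)\xrightarrow{\chi}\Ext_R^{i}(M,\kk)\to\Ext_{R'}^{i}(M,\kk)\to\Ext_R^{i-1}(M,\kk)\xrightarrow{\chi}\Ext_R^{i+1}(M,\kk).
\]
It gives $\beta_i^{R'}(M)=\beta_i^R(M)-\beta_{i-2}^R(M)$ for $i\gg 0$. By \eqref{growth}, the $R'$-module $M$ has complexity $d-1$ and Betti degree $b$. We conclude by induction on $d$.
\end{proof}

\begin{Proposition}\label{prop:lower}
If $d\ge 2$ then $b\ge 2$, and if $d\ge 3$ then $b\ge 4$.
\end{Proposition}

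\begin{proof}
Take $S$ as in Lemma \ref{reduction} and put $U=\Spec(S)\setminus\Spec(R)$. Since $M$ vanishes on $U$, its minimal free resolution over $S$ is locally split exact on $U$. So the syzygy $\Omega^i_SM$ restricts to a vector bundle on $U$, of constant rank $r_i$ and with trivial determinant. For $i\gg 0$ we have:
\[
b=r_i+r_{i+1}.
\]
For such $i$ the module $\Omega^i_SM$ is maximal Cohen--Macaulay. It is neither zero nor free, because $b>0$.

If $d\ge 2$, then $U$ contains the minimal primes of $S$, hence $r_i\ge 1$. If $d\ge 3$, the complement of $U$ has codimension at least two, so that $\Omega^i_SM$ and $S$ coincide with their modules of sections over $U$. Then $r_i=1$ would give $\Omega^i_SM\simeq S$, by triviality of the determinant. Therefore $r_i\ge 2$ for all $i\gg 0$.
\end{proof}

\subsection{Rings with one quadratic relation}\label{section:quadric}

Fix $d\ge 2$ and put $m=\lfloor d/2\rfloor$. Consider the quadric $q=x_1x_2+x_3x_4+\cdots+x_{2m-1}x_{2m}$ and the ring:
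\[
R=\kk[x_1,\ldots,x_d]/\bigl(q,\ (x_1+x_2)^3,\ x_3^3,\ \ldots,\ x_d^3\bigr).
\]
The only common zero of these $d$ forms is the origin, so $R$ is an Artinian complete intersection.

The Yoneda algebra $\Lambda=\Ext^*_R(\kk,\kk)$ is determined by the quadratic parts of the relations, see \cite{sjodin} or \cite[\S 10.2]{avramov}. In our case it is generated by classes $e_1,\ldots,e_d$ of degree one and central classes $\chi_1,\ldots,\chi_d$ of degree two. It is free over $\kk[\chi_1,\ldots,\chi_d]$ on the $2^d$ ordered squarefree monomials in the $e_i$. With a suitable choice of the sign of $\chi_1$, we have:
\[
e_i^2=0\quad(1\le i\le d),\qquad e_{2j-1}e_{2j}+e_{2j}e_{2j-1}=\chi_1\quad(1\le j\le m),
\]
and all the other pairs of the $e_i$ anticommute. We set:
\[
\zeta=\chi_1^m-e_1e_2\cdots e_{2m}\ \in\ \Lambda^{2m}=\Hom_R(\Omega^{2m}\kk,\kk).
\]
This class is non-zero. Following the construction of \cite{carlson}, we define a module $L$ by the exact sequence:
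\begin{equation}\label{carlson}
0\to L\to\Omega^{2m}\kk\xrightarrow{\ \zeta\ }\kk\to 0.
\end{equation}
Since $\chi_1=e_1e_2+e_2e_1$, the class $\zeta$ is homogeneous for the internal grading, so $L$ is graded.

\begin{Proposition}\label{prop:quadric}
The module $L$ has complexity $d$ and Betti degree $2^{d-m}$.
\end{Proposition}

\begin{proof}
Denote by $\mu:\Lambda\to\Lambda$ the multiplication by $\zeta$. Applying $\Ext_R^*(-,\kk)$ to \eqref{carlson} we get, for $i\ge 1$:
\begin{equation}\label{bettiL}
\beta_i(L)=\dim(\coker\mu)^{i+2m}+\dim(\ker\mu)^{i+1}.
\end{equation}

We compute the ranks of $\ker\mu$ and $\coker\mu$ by extending scalars to the field $K=\kk(\chi_1,\ldots,\chi_d)$. For $1\le j\le m$, the element $p_j=e_{2j-1}e_{2j}/\chi_1$ is idempotent, and it commutes with all the $e_i$ other than $e_{2j-1}$ and $e_{2j}$. Multiplication by $p_j$, on either side, has rank two on the subalgebra with basis $1,e_{2j-1},e_{2j},e_{2j-1}e_{2j}$. As a vector space, $\Lambda\otimes K$ is the tensor product of these $m$ subalgebras and, if $d$ is odd, of the span of $1$ and $e_d$. So multiplication by the idempotent $p=p_1\cdots p_m$ has rank $2^m\cdot 2^{d-2m}=2^{d-m}$. Since
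\[
\zeta=\chi_1^m(1-p),
\]
both $\ker\mu$ and $\coker\mu$ have rank $2^{d-m}$. Now \eqref{hilbert} and \eqref{bettiL} give:
\[
\beta_i(L)+\beta_{i+1}(L)=\frac{2\cdot 2^{d-m}}{2^{d-1}(d-1)!}\,i^{d-1}+\text{lower order terms}.
\]
Comparison with \eqref{growth} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main:threshold}}

Item \ref{lower} is Proposition \ref{prop:lower}. As the Betti degree is a positive integer, it gives \eqref{conjecture} for $d\le 3$. Item \ref{upper} is Proposition \ref{prop:quadric}, because $d-m=\lceil d/2\rceil$. Finally, $\lceil d/2\rceil<d-1$ for all $d\ge 4$. \qed

\section{The generic hypersurface}\label{section:generic}

In this section $R=Q/(f_1,\ldots,f_c)$ is an Artinian complete intersection, and $\cO$ and $w$ are as in \eqref{generic}. We compare $R$-modules with factorizations of $w$ in \S \ref{section:modules}, and pass to the completion in \S \ref{section:descent}.

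\subsection{Basic setup}

Put $T=Q[\chi_1,\ldots,\chi_c]$, graded by the degree in the $\chi_j$, and set:
\[
W=f_1\chi_1+\cdots+f_c\chi_c.
\]
With $t_j=\chi_j/\chi_1$, the ring $\cO$ is the degree-zero part of the homogeneous localization of $T$ at $\fn T$, and $w=W/\chi_1$. So $\cO$ is a regular local ring of dimension $c$, with maximal ideal $\fn\cO$ and residue field $\kk(t_2,\ldots,t_c)$.

\begin{Lemma}\label{isolated}
The rings $\cO/(w)$ and $\widehat\cO/(w)$ are regular away from their closed points.
\end{Lemma}

\begin{proof}
Let $A$ be $\cO$ or $\widehat\cO$. The derivations $\partial/\partial t_j$ act on $A$. If $A/(w)$ is singular at a prime $\fp$ of $A$, then $w\in\fp^2A_\fp$. Hence $\fp$ contains $w$ and $\partial w/\partial t_j=f_j$ for all $j\ge 2$. So it contains $f_1,\ldots,f_c$ and is the maximal ideal.
\end{proof}

\subsection{Modules and matrix factorizations}\label{section:modules}

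\begin{Lemma}\label{to-factorization}
If $M$ is an $R$-module of complexity $c$, there is a factorization $X$ of $w$ over $\cO$ with $s(X)=\bdeg(M)$.
\end{Lemma}

\begin{proof}
Let $G$ be a finite free resolution of $M$ over $Q$. By \cite[\S 7]{eisenbud}, $G$ carries a system of higher homotopies $\sigma_\nu$, where $\nu\in\mathbb N^c$ and $\sigma_\nu$ has degree $2|\nu|-1$, with the following properties. The operator $D=\sum_\nu\chi^\nu\sigma_\nu$ on $G\otimes_QT$ satisfies $D^2=W$, and $\Ext_R^*(M,\kk)$ is the cohomology of $\Hom_Q(G,\kk)\otimes_\kk\kk[\chi_1,\ldots,\chi_c]$ for the transpose of $D$.

Setting $\chi_1=1$ and localizing, we obtain a factorization $X$ of $w$ over $\cO$. By homogeneity, $2s(X)$ is the rank of the above cohomology over $\kk[\chi_1,\ldots,\chi_c]$. This rank is $2\bdeg(M)$, by \eqref{growth} and \eqref{hilbert}.
\end{proof}

\begin{Proposition}\label{to-module}
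If $X$ is a factorization of $w$ over $\cO$ with $s(X)>0$, there is an $R$-module of complexity $c$ and Betti degree $s(X)$.
\end{Proposition}

\begin{proof}
We may assume that $X$ is reduced. Let $L$ be the maximal Cohen--Macaulay $\cO/(w)$-module attached to $X$, so that $\Omega^2L\simeq L$. Clearing denominators in a presentation of $L$ and homogenizing, we get a graded $T/(W)$-module which localizes to $L$. A sufficiently high even syzygy of this module over $T/(W)$ has projective dimension one over $T$, and it localizes to the direct sum of $L$ and a free module. Its graded free resolution over $T$ thus gives homogeneous maps of graded free $T$-modules:
\[
\varphi:P_1\to P_0,\qquad\psi:P_0\to P_1(1),\qquad\varphi\psi=W,\quad\psi\varphi=W,
\]
whose localization is the direct sum of $X$ and a contractible factorization.

Taking graded pieces and tensoring with $R$ over $Q$, we obtain a complex $C$ of finite free $R$-modules, with differentials $\varphi$ and $\psi$ and terms:
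\[
C^{2j-1}=(P_1)_j\otimes_QR,\qquad C^{2j}=(P_0)_j\otimes_QR.
\]
We claim that $\rH^i(C)=0$ for $i\gg 0$. The total cohomology of $C$ is the homology of the periodic complex $(\varphi,\psi)$ over $T/(f_1,\ldots,f_c)$, so it is finitely generated over $T$. It therefore suffices to show that it vanishes at each prime $\fp\supset(f_1,\ldots,f_c)$ of $T$ which misses some $\chi_l$. In $T_\fp$, the ideal $(f_1,\ldots,f_c)$ is generated by the regular sequence consisting of $W$ and the $f_j$ with $j\ne l$. The periodic complex is exact modulo $W$, and an exact complex of free modules remains exact modulo a non-zerodivisor. This proves the claim.

Choose $i_0$ with $\rH^i(C)=0$ for all $i>i_0$, and let $Z$ be the module of cocycles in $C^{i_0}$. Since $R$ is self-injective, the dual of the exact sequence
\[
0\to Z\to C^{i_0}\to C^{i_0+1}\to\cdots
\]
is a free resolution of $M=\Hom_R(Z,R)$. Hence, for $i\ge 1$:
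\[
\Ext^i_R(M,\kk)\simeq\rH^{i+i_0}(C\otimes_R\kk).
\]
The rank of $\rH^*(C\otimes_R\kk)$ over $T/\fn T=\kk[\chi_1,\ldots,\chi_c]$ is computed by localizing at $\fn T$, so it equals $\dim\rH(\overline X)=2s(X)$. We conclude by \eqref{growth} and \eqref{hilbert}.
\end{proof}

\subsection{Descent from the completion}\label{section:descent}

A factorization over $\widehat\cO$ need not be defined over $\cO$, but the cone of any of its endomorphisms is. The first half of the next proof recalls a known fact, see \cite[Appendix A]{keller-murfet-vandenbergh}. The second half is a familiar device for dense triangulated subcategories, compare \cite{thomason}.

\begin{Lemma}\label{descent}
Let $(X,D)$ be a factorization of $w$ over $\widehat\cO$, and let $u$ be an even endomorphism of $X$ commuting with $D$. Then there is a factorization $Y$ of $w$ over $\cO$ with $s(Y)=s(\cone(u))$.
\end{Lemma}

\begin{proof}
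Put $S=\cO/(w)$. By \cite{eisenbud,buchweitz}, the homotopy categories of factorizations of $w$ over $\cO$ and $\widehat\cO$ are the singularity categories of $S$ and $\widehat S$. By Lemma \ref{isolated}, their modules of morphisms have finite length. So completion is a fully faithful functor between them.

Let $L$ be a maximal Cohen--Macaulay $\widehat S$-module representing $X$. Choose a system of parameters $z_1,\ldots,z_{c-1}$ of $\widehat S$ which kills the stable endomorphisms of $L$. In the singularity category we have $L/z_1L\simeq L\oplus L[1]$. By induction, $L/(z_1,\ldots,z_{c-1})L$ is a direct sum of shifts of $L$, one of which is $L$ itself. This module has finite length, so it is the completion of an $S$-module.

Thus there is a factorization $Z$ over $\cO$ with $\widehat Z\simeq X\oplus X'$ in the homotopy category, for some $X'$. By full faithfulness, $u\oplus\mathrm{id}_{X'}$ comes from an endomorphism $v$ of $Z$. The completion of $Y=\cone(v)$ is homotopy equivalent to $\cone(u)$. Finally, $s$ is unchanged by completion and by homotopy equivalence.
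\end{proof}

\subsection{Proof of Theorem \ref{main:generic}}

Item \ref{algebraic} follows from Lemma \ref{to-factorization} and Proposition \ref{to-module}. For item \ref{formal}, we apply Lemma \ref{descent} with $u=0$, for which $s(\cone(u))=2N$, and then Proposition \ref{to-module}. \qed

\begin{Remark}\label{remark:bgs}
The conjecture of \cite{bgs} predicts that a non-zero reduced factorization of an isolated hypersurface singularity in $c$ variables has size at least $2^{\lceil c/2\rceil-1}$. By Lemma \ref{isolated} and Theorem \ref{main:generic}, this would give the same lower bound for the Betti degree in complexity $c$ over Artinian complete intersections of codimension $c$. So, if that conjecture holds, the modules of \S \ref{section:quadric} are optimal in this class up to a factor of two.
\end{Remark}

\section{Matrix factorizations from alternating cubic forms}\label{section:cubics}

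Here we prove Theorems \ref{main:factorizations} and \ref{main:all}. Every odd element of an exterior algebra has square zero. So we may add a cubic form to the Koszul differential, at the price of keeping only a $\ZZ/2$-grading. Deformations of Koszul complexes of this kind appear, as differential modules, in \cite{banks-vandebogert}. In \S \ref{section:forms} we compute how much of the Koszul complex cancels, and in \S \ref{section:deformation} we deform the resulting periodic complex to a matrix factorization.

\subsection{Two cubic forms}\label{section:forms}

Let $E_6$ be the exterior algebra over $\ZZ$ on $e_1,e_2,e_3,e_1',e_2',e_3'$, and let $E_7$ be obtained by adding one more generator $e_0$. Set:
\[
\eta_6=e_1e_2e_3+e_1'e_2'e_3',\qquad\omega=e_1e_1'+e_2e_2'+e_3e_3',\qquad\eta_7=\eta_6+e_0\omega.
\]
The form $\eta_7$ is the classical three-form of type $G_2$. Put $h=128\gamma$, so that $h=54$ if $\cha(\kk)\ne 2$ and $h=56$ if $\cha(\kk)=2$.

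\begin{Lemma}\label{homology}
Let $\partial$ be an endomorphism of $\kk\otimes E_7$ with $\partial^2=0$. Assume that $\partial$ is the sum of the multiplication by $\eta_7$ and of terms raising the degree by at least $5$. Then the homology of $\partial$ has dimension $h$.
\end{Lemma}

\begin{proof}
Let $V$ and $V'$ be the $\kk$-spans of $e_1,e_2,e_3$ and of $e_1',e_2',e_3'$. The homology of $\bigwedge V$ for the multiplication by $e_1e_2e_3$ is $V\oplus\bigwedge^2V$. So the homology $H$ of $\eta_6$ has dimensions $9,18,9$ in degrees $2,3,4$ and vanishes elsewhere. We have:
\[
H^2=V\otimes V',\qquad H^4=\textstyle\bigwedge^2V\otimes\bigwedge^2V'.
\]
Identify both spaces with $3\times 3$ matrices, using the basis $e_2e_3,e_3e_1,e_1e_2$ of $\bigwedge^2V$ and the analogous basis of $\bigwedge^2V'$. The formula $\omega\,e_je_l'=-\sum_i(e_ie_j)(e_i'e_l')$ shows that $\omega:H^2\to H^4$ is the map:
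\[
B\longmapsto{}^{\mathrm t}B-\tr(B)\,\mathrm{Id}.
\]
Its kernel consists of the matrices $\lambda\,\mathrm{Id}$ with $2\lambda=0$. So its rank is $9$ if $\cha(\kk)\ne 2$, and $8$ otherwise.

The complex $(\kk\otimes E_7,\eta_7)$ is the cone of $\omega$ acting on $(\kk\otimes E_6,\eta_6)$. Its homology has therefore dimension $72-18$ or $72-16$, which is $h$, and it lies in degrees $2,3,4,5$.

Finally, filter $(\kk\otimes E_7,\partial)$ by degree. In the associated spectral sequence, the $r$-th differential raises the degree by $r$. It vanishes for $r<3$ and is the multiplication by $\eta_7$ for $r=3$. For $r\ge 4$ it vanishes again, since only four consecutive degrees are left.
\end{proof}

\subsection{Deforming the periodic complex}\label{section:deformation}

Let $A$ be a complete regular local ring with residue field $\kk$. Let $m\in\{6,7\}$, let $y_1,\ldots,y_m$ be part of a regular system of parameters, and put $I=(y_1,\ldots,y_m)$. Write $\varepsilon_1,\ldots,\varepsilon_m$ for the generators of $E=E_m$. On $X=A\otimes E$, let $D_0$ be the left multiplication by:
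\[
y_1\varepsilon_1+\cdots+y_m\varepsilon_m+\eta_m.
\]
Then $D_0^2=0$.

Let $\End_j(E)$ be the group of endomorphisms of $E$ raising the degree by $j$, where $-m\le j\le m$. We filter the algebra $\cE=\End_A(X)$ by \textit{weight}, setting:
\[
\cE_{\ge r}=\sum_{2i+j\ge r}I^i\otimes\End_j(E).
\]
This filtration is multiplicative and complete, and $D_0\in\cE_{\ge 3}$. With $B=A/I$, we have:
\[
\gr(\cE)=B[y_1,\ldots,y_m]\otimes\End(E),
\]
where the parity of a homogeneous element is the parity of its weight. The graded commutator $[D_0,-]$ induces a differential $\delta$ of weight $3$ on $\gr(\cE)$.

\begin{Lemma}\label{vanishing}
The homology of $(\gr(\cE),\delta)$ vanishes in all weights greater than $m$.
\end{Lemma}

\begin{proof}
We use the bidegree $(i,j)$, where $i$ is the degree in $y_1,\ldots,y_m$. We have $\delta=\delta'+\delta''$, where $\delta'$ comes from $\sum_l y_l\varepsilon_l$ and has bidegree $(1,1)$, while $\delta''$ comes from $\eta_m$ and has bidegree $(0,3)$.

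The complex $(\gr(\cE),\delta')$ is the endomorphism complex of the Koszul resolution of $B\otimes E^m$ over $B[y_1,\ldots,y_m]$, where $E^m$ is the top degree part of $E$. So it is quasi-isomorphic to $B\otimes\Hom(E,E^m)$, which lies in weights $0,\ldots,m$.

Let now $z$ be a non-zero $\delta$-cycle of weight greater than $m$, and let $z_j$ be its non-zero component with least $j$. Then $\delta'z_j=0$, so $z_j=\delta'v$ for some bihomogeneous $v$. All components of the cycle $z-\delta v$ have second degree larger than $j$. As this degree is at most $m$, after finitely many steps we find that $z$ is a boundary.
\end{proof}

\begin{Proposition}\label{deformation}
Let $g\in I^4$. Then there is an odd $D\in D_0+\cE_{\ge 5}$ with $D^2=g$. Moreover:
\begin{enumerate}[label=\roman*)]
\item\label{seven} if $m=7$, the factorization $(X,D)$ satisfies $\dim\rH(\overline X)=h$;
\item\label{six} if $m=6$, there is an even endomorphism $u$ of $X$ commuting with $D$ such that $\dim\rH(\overline{\cone(u)})=h$.
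\end{enumerate}
\end{Proposition}

\begin{proof}
We construct $D$ by successive approximation. Suppose that $D\in D_0+\cE_{\ge 5}$ is odd and that $z=D^2-g$ lies in $\cE_{\ge r}$, for an even integer $r\ge 8$. This holds for $D=D_0$ and $r=8$. Since $[D,z]=0$, the class of $z$ in weight $r$ is a $\delta$-cycle. As $r>m$, Lemma \ref{vanishing} gives an odd $v\in\cE_{\ge r-3}$ with $z-[D_0,v]\in\cE_{\ge r+2}$. We have $v\in\cE_{\ge 5}$ and $2(r-3)\ge r+2$, so:
\[
(D-v)^2-g=\bigl(z-[D_0,v]\bigr)-[D-D_0,v]+v^2\ \in\ \cE_{\ge r+2}.
\]
We replace $D$ by $D-v$ and continue. The process converges to the required $D$.

Modulo the maximal ideal of $A$, the elements of $\cE_{\ge 5}$ raise the degree by at least $5$. So \ref{seven} follows from Lemma \ref{homology}.

Assume now $m=6$. The multiplication by $\omega$ lies in $\cE_{\ge 2}$ and commutes with $D_0$, hence $[D,\omega]\in\cE_{\ge 7}$. Suppose that $u\in\omega+\cE_{\ge 4}$ is even and that $[D,u]\in\cE_{\ge r}$, for an odd integer $r\ge 7$. We have $[D,[D,u]]=[g,u]=0$ and $r>m$. So Lemma \ref{vanishing} gives an even $v\in\cE_{\ge r-3}$ with $[D,u-v]\in\cE_{\ge r+2}$. In the limit we obtain an even $u\in\omega+\cE_{\ge 4}$ commuting with $D$.

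The cone of $u$ is the module $A\otimes E_7=X\oplus e_0X$ with the operator:
\[
\xi+e_0\xi'\longmapsto D\xi+e_0(u\xi-D\xi').
\]
Modulo the maximal ideal, this is the multiplication by $\eta_6+e_0\omega=\eta_7$ plus terms raising the degree by at least $5$. So \ref{six} also follows from Lemma \ref{homology}.
\end{proof}

\subsection{Proof of Theorem \ref{main:factorizations}}

Take a regular system of parameters of $A$. Split it into $a$ blocks of seven elements, generating ideals $I_1,\ldots,I_a$, and $n-7a$ remaining elements $x_l$. A monomial of degree $3a+1$ in the parameters either involves some $x_l$ or has degree at least $4$ in one of the blocks. So we can write:
\begin{equation}\label{splitting}
f=g_1+\cdots+g_a+\sum_lx_lz_l,\qquad\text{with $g_j\in I_j^4$ and $z_l\in\fn$.}
\end{equation}
Let $X_j$ be the factorization of $g_j$ given by Proposition \ref{deformation}. Let $X$ be the tensor product of $X_1,\ldots,X_a$ and of the factorizations $(x_l,z_l)$ of size one. Then $X$ is a factorization of $f$ and:
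\[
s(X)=\tfrac12\,h^a\,2^{n-7a}=2^{n-1}\gamma^a.
\]
The reduced summand of $X$ has the required size. \qed

\subsection{Proof of Theorem \ref{main:all}}

We work over $A=\widehat\cO$, whose residue field has the same characteristic as $\kk$. We have $w\in\fn^{3a+1}A$. This time we split a regular system of parameters into one block of six elements, $a-1$ blocks of seven elements, and $c-7a+1$ remaining elements. We decompose $w$ as in \eqref{splitting} and form the tensor product $X=X_1\otimes X'$ as before, where $X_1$ belongs to the block of six and $X'$ is the product of the other factors.

Let $u$ be the endomorphism of $X_1$ given by item \ref{six} of Proposition \ref{deformation}. Then $\cone(u\otimes\mathrm{id})\simeq\cone(u)\otimes X'$, and therefore:
\[
s(\cone(u\otimes\mathrm{id}))=\tfrac12\,h\cdot h^{a-1}\,2^{c-7a+1}=2^c\gamma^a.
\]
By Lemma \ref{descent}, there is a factorization $Y$ of $w$ over $\cO$ with $s(Y)=2^c\gamma^a$. Proposition \ref{to-module} turns it into an $R$-module of complexity $c$ with this Betti degree. Since $\gamma<1/2$, the Betti degree is less than $2^{c-1}$. \qed

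\begin{Remark}
Other cubic forms may improve the constant $\gamma$, but they cannot bring the base of the exponential below $\sqrt3$. Indeed, let $H$ be the homology of a cubic form acting on an exterior algebra with $n$ generators, and put $\theta=\exp(\pi\sqrt{-1}/3)$. As $\theta^3=-1$, we have $\sum_j\dim(H^j)\,\theta^j=(1+\theta)^n$, hence $\dim H\ge 3^{n/2}$. A bound of this kind appears in \cite{mark} for triple cup products of three-manifolds.
\end{Remark}

\end{document}
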